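\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem*{remark}{Remark}

\title{Simplicity of the energy spectrum for twisted Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all degeneracies of the isotropic spin-$\frac12$ Heisenberg Hamiltonian on a ring of any length with any transcendental twist. Two Bethe eigenlines have the same energy only if the spin flip composed with the reflection exchanges them. There is exactly one exception, a fourfold level on the ring of length $8$. For $Y(\gl_N)$ and a generic twist, we show that the Hamiltonian alone has simple spectrum and generates the Bethe algebra on every non-rectangular weight space. The proofs combine expansions at degenerate twists with Liouville's theorem.
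\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bethe subalgebras and the XXX chain}
Let $V=(\CC^N)^{\otimes L}$, $L\geqslant2$, be the tensor product of vector representations of the Yangian $Y(\gl_N)$, all evaluated at the same point. Let $C=\operatorname{diag}(\kappa_1^{-1},\dots,\kappa_N^{-1})$ have distinct entries. The Bethe subalgebra $B(C)\subset Y(\gl_N)$ is commutative and preserves the weight spaces $V_{\mathbf m}$, $\mathbf m=(m_1,\dots,m_N)$. Its image contains the twisted XXX Hamiltonian
\[
H(C)=P_{12}+\dots+P_{L-1,L}+C_1P_{1L}C_1^{-1}-L ,
\]
where $P_{ij}$ exchanges two factors and $C_1$ is $C$ acting on the first factor. For $N=2$ we put $\kappa=\kappa_1/\kappa_2$. The case $\kappa=e^{i\phi}$ is the Heisenberg ring with magnetic flux $\phi$.

\subsection{Simple spectrum}
Mashanova-Golikova \cite{MG} proved that Bethe subalgebras of $Y(\gl_2)$ with real diagonal twist, and their limit, have simple spectrum on modules given by separated real strings. For the untwisted homogeneous chain, simplicity on singular vectors is due to Mukhin, Tarasov and Varchenko \cite{MTV1}. Higher rank is treated in \cite{MTV2,MN,CLV,IMR}.

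These theorems concern a whole commuting family. For the energy levels of the chain one needs to know whether the single operator $H(C)$ separates the eigenlines. A cyclic vector for $B(C)$ does not decide this. The proofs of non-degeneracy on a ring that we know start from free fermions and require prime length \cite{KLW,ST}.

\subsection{Main results}
For $N=2$, let $J$ be the involution of $V$ that reverses the order of the factors and exchanges the two basis vectors of $\CC^2$. It commutes with $H(C)$ and maps $V_{(m_1,m_2)}$ to $V_{(m_2,m_1)}$.

\begin{lettertheorem}\label{A}
Let $N=2$, let $L\geqslant 2$ be arbitrary, and let $\kappa$ be transcendental. Then $B(C)$ has simple spectrum on $V$, and two eigenlines $l,l'$ have the same eigenvalue of $H(C)$ if and only if $l'=l$ or $l'=Jl$. There is exactly one exception: for $L=8$ the eigenvalue $-4$ has multiplicity $4$, and its eigenspace lies in $V_{(4,4)}$.
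\end{lettertheorem}

By Lindemann's theorem this covers every nonzero algebraic flux, for all lengths at once. For a fixed length, it follows that the conclusion holds for all but finitely many $\kappa$.

Call $\mathbf m$ \emph{rectangular} if it has at least two nonzero entries and these are all equal to one number $n\geqslant2$.

\begin{lettertheorem}\label{B}
Let $N,L$ be arbitrary and let $\kappa_1/\kappa_N,\dots,\kappa_{N-1}/\kappa_N$ be algebraically independent over $\mathbb Q$. If $\mathbf m$ is not rectangular, then $H(C)$ has simple spectrum on $V_{\mathbf m}$. Hence the image of $B(C)$ in $\operatorname{End}V_{\mathbf m}$ is generated by $H(C)$, and it contains every operator commuting with $H(C)$.
\end{lettertheorem}

\begin{remark}
Theorem \ref{A} is false for $\kappa=1$. For even $L$, the two-magnon vectors $\sum_j(-1)^j\sigma^-_j\sigma^-_{j+d}|{\uparrow\cdots\uparrow}\rangle$ with $2\leqslant d<L/2$ all have energy $-4$. We do not classify the degeneracies at $\kappa=1$. We also leave open the rectangular weights with three or more nonzero entries.
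\end{remark}

Near $\kappa=0$, eigenlines are labelled by sets of $L$-th roots of unity. Sending the twist to zero is a known device \cite{TV}, and such labels are used for the exclusion process in \cite{P}. The leading term of the energy sees only the sum of the set, and for composite $L$ many sets have the same sum. At the isotropic point, certain further power sums also drop out of the energy at their first order. We call them resonant. We show by Liouville's theorem that equal energies force several higher integrals to be equal too, and these detect the resonant power sums. For $N\geqslant3$ we compare two degenerations that meet at a corner of the space of twists.

\subsection{Monodromy}
The monodromy of the covering by eigenlines is raised as a problem in \cite{MG}. Over the compact real locus in type $A$ it is computed in \cite{KMR}. Theorem \ref{B} identifies the complex monodromy group of the homogeneous chain with the Galois group of one characteristic polynomial (Corollary \ref{cov}).

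\subsection{Plan of the paper}
Section 2 recalls the description of eigenlines by a discrete Wronskian.

Section 3 expands the integrals at $\kappa=0$.

Section 4 proves the main local statement, on resonant power sums.

Section 5 finds the levels of zero magnetization with constant energy $-L/2$.

Sections 6 and 7 prove Theorems \ref{A} and \ref{B}.

\section{Preliminaries}

The transfer matrix is $\mathbf t(u)=\operatorname{tr}_0C_0(u-P_{0L})\cdots(u-P_{01})$. The operator $\mathbf t(0)$ is $\pm C_1$ times the cyclic shift, and
\begin{equation}\label{t0}
\mathbf t(0)^L=\pm C^{\otimes L},\qquad \mathbf t'(0)\mathbf t(0)^{-1}=-L-H(C).
\end{equation}
For a tuple $\mathbf f=(f_1,\dots,f_N)$ of monic polynomials of degrees $m_a$, put
\[
[j_1,\dots,j_N]=\frac{\det\big(\kappa_a^{j_i}f_a(u+j_i)\big)}{\prod_{a<b}(\kappa_b-\kappa_a)},\qquad
W_{\mathbf f}=[0,1,\dots,N-1],\qquad t_{\mathbf f}=[-1,1,\dots,N-1].
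\]
We use the following result, rewritten with $u$ replaced by $-u$.

\begin{proposition}[{\cite[Theorem 5.2, Corollary 5.4]{MTV2}}]\label{mtv}
The image of $B(C)$ in $\operatorname{End}V_{\mathbf m}$ is the algebra of functions on the finite scheme $\{W_{\mathbf f}=u^L\}$, and $V_{\mathbf m}$ is its regular representation. The transfer matrix corresponds to $t_{\mathbf f}$.
\end{proposition}

Everything is defined over $\mathbb Q$, so in both theorems we may treat the twist as an indeterminate. A \emph{solution} is a point of this scheme over the algebraic closure of the field of rational functions of the twist. Define its integrals $I_m$ by
\[
\log\frac{t_{\mathbf f}(u)}{t_{\mathbf f}(0)(1-u)^L}=-\sum_{m\geqslant1}I_mu^m .
\]
By \eqref{t0}, its energy is $E=I_1$. Each $I_m$ is an eigenvalue of a matrix whose entries are Laurent polynomials in the twist.

Let $\mathbf f'=(f_2(u+1),\dots,f_N(u+1))$, with twist $\kappa_2,\dots,\kappa_N$, and let $g=W_{\mathbf f'}$. The three-term Pl\"ucker relation gives
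\begin{equation}\label{pl}
t_{\mathbf f}(u+1)g(u)=W_{\mathbf f}(u+1)t_{\mathbf f'}(u)+\kappa_1^{-1}W_{\mathbf f}(u)g(u+1).
\end{equation}
We write $\doteq$ for equality up to terms independent of $u$. All solutions constructed below have $g(0)g(-1)\ne0$, so \eqref{pl} gives
\begin{equation}\label{Ig}
\sum_m I_mu^m\doteq\log\frac{g(u-1)}{g(u)}\pmod{u^L}.
\end{equation}
The \emph{inversion} $f_a(u)\mapsto(-1)^{m_a}f_a(N-1-u)$, $\kappa_a\mapsto\kappa_a^{-1}$, takes solutions to solutions. It sends $g(u)$ to $\pm g(-1-u)$, and so $I_m$ to $(-1)^{m+1}I_m$ for $m<L$.

Until the end of Section 6 we take $N=2$ and write $f=f_1$, $M=m_1$, $M'=m_2$. The equation is
\begin{equation}\label{wr}
f(u)g(u)-\kappa f(u+1)g(u-1)=(1-\kappa)u^L .
\end{equation}
Thus $g(u-1)/g(u)$ may be replaced by $f(u)/f(u+1)$ in \eqref{Ig}. Transposing in the auxiliary space gives $J\mathbf t(u)J=(-1)^L\mathbf t(1-u)$. The substitution
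\[
(f,g)\longmapsto\big((-1)^{M'}g(-u),\,(-1)^Mf(-u)\big)
\]
changes $t_{\mathbf f}$ in the same way, so it is the action of $J$ on solutions. It also sends $I_m$ to $(-1)^{m+1}I_m$ for $m<L$.

Let $S$ be a Galois-stable set of solutions, or of pairs of solutions. An \emph{end} of $S$ is an element of $S$ expanded as a Puiseux series at $\kappa=0$ or at $\kappa=\infty$.

\begin{lemma}\label{liou}
Let $D$ be a polynomial in the integrals, viewed as a function on $S$. If $D$ is bounded at all ends, its values are constants. If $D$ tends to $0$ at all ends, then $D=0$.
\end{lemma}

\begin{proof}
The elementary symmetric functions of the values of $D$ are rational in $\kappa$ and integral over $\CC[\kappa^{\pm1}]$. So they are Laurent polynomials, and the claim follows.
\end{proof}

Inversion turns an end at $\infty$ into an end at $0$, and it changes every $D$ used below at most by a sign. So we only need expansions at $0$.

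\section{Expansion at the degenerate twist}

Assume $1\leqslant M\leqslant M'$. Define $x$, $\Phi$ and $v$ by
\[
x^L=\frac{(-1)^{M'+1}\kappa}{1-\kappa},\qquad \Phi(u)=(-1)^{M'}f(u+1)g(u-1),\qquad v(u)=u\,\Phi(u)^{-1/L}.
\]
Then \eqref{wr} reads $fg=(1-\kappa)(u^L-x^L\Phi)$. Let $\mu_L$ be the group of $L$-th roots of unity. For $A\subset\mu_L$ with $|A|=M$, set $f=\prod_{\zeta\in A}(u-u_\zeta)$ and $g=\prod_{\zeta\notin A}(u-u_\zeta)$. The system $u_\zeta=x\zeta\,\Phi(u_\zeta)^{1/L}$ has a unique solution in power series $u_\zeta=x\zeta+O(x^2)$. It satisfies \eqref{wr}, because $fg$ and $(1-\kappa)(u^L-x^L\Phi)$ are monic with the same $L$ distinct roots.

We obtain $\binom LM$ distinct solutions. By Proposition \ref{mtv} these are all the solutions, and $B(C)$ has simple spectrum.

Put
\[
p_r=\sum_{\zeta\in A}\zeta^r=\overline{p_{-r}},\qquad \Lambda=-\sum_{r\geqslant1}\frac{p_rx^r}{rv^r}\in\CC((u))[[x]],\qquad\cO=\CC[[x,u]].
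\]
The subscripts $-$ and $+$ denote the parts with negative and with nonnegative powers of $u$. The monomial $x^iu^j$ has \emph{degree} $i+j$, and the \emph{order} of a series is the least degree of its monomials.

Each $(v-x\zeta)/(u-u_\zeta)$ is a unit of $\cO$. Taking logarithms, we get
\begin{equation}\label{fg}
\log(f/u^M)=\Lambda_-,\qquad \log(g/u^{M'})=-\Lambda_-+\big(\log(1-x^Lv^{-L})\big)_- ,
\end{equation}
and $\log\big(\prod_A(v-x\zeta)/f\big)=M\log(v/u)+\Lambda_+$. Hence, modulo $u^L$,
\begin{equation}\label{I}
\sum_mI_mu^m\doteq-\sum_{m\geqslant1}\frac{p_{-m}v^m}{mx^m}+G,\qquad G=-M\log\frac vu-\Lambda_+-\log f(u+1)\in\cO .
\end{equation}
So $I_m=-p_{-m}x^{-m}/m+O(x^{1-m})$ for $m<L$. We have $\Phi|_{x=0}=(1+u)^M(1-u)^{M'}$ and $\log\Phi(0)=-2p_1x+O(x^2)$, which give
\begin{equation}\label{E}
E=-\frac{p_{-1}}{x}\Phi(0)^{-1/L}+G'(0)=-\frac{p_{-1}}x-\frac{2(MM'+|p_1|^2)}L+O(x).
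\end{equation}

Now take two different subsets $A,B$ of size $M$. Unmarked symbols refer to $A$, and $\Delta$ means the value for $A$ minus the value for $B$. The \emph{index} of the pair is the least $k\geqslant1$ with $\Delta p_k\neq0$. Newton's identities give $k\leqslant M\leqslant L/2$. Put
\[
\varphi=\Delta\log\Phi,\qquad F=\Delta\log f,\qquad \Omega=-\sum_{r\geqslant k}\frac{\Delta p_r\,x^r}{rv^r}.
\]

\begin{lemma}\label{var}
We have $\varphi=O(x^k)$, and modulo $x^{2k}$
\begin{equation}\label{v1}
\varphi(u)=F(u+1)-F(u-1),\qquad F=\Big(\Omega-\frac\varphi L\,v\partial_v\Lambda\Big)_- .
\end{equation}
Modulo $u^k$ we have
\begin{equation}\label{v2}
\sum_m\Delta I_mu^m\doteq\frac\varphi L\sum_{m\geqslant1}p_{-m}\frac{v^m}{x^m}+\Big(\frac\varphi L(M+v\partial_v\Lambda)-\Omega\Big)_+-F(u+1),
\end{equation}
with an error in $x^{2k}\cO+\sum_mp_{-m}(v/x)^m\varphi^2\cO$. In particular $\Delta I_m=O(x^{k-m})$ for $m<k$.
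\end{lemma}

\begin{proof}
The function $v$ for $B$ is $ve^{\varphi/L}$. If $\varphi=O(x^j)$, then \eqref{fg} gives $\varphi=O(x^{\min(k,j+1)})$. Hence $\varphi=O(x^k)$. Now expand the differences of \eqref{fg} and \eqref{I} to first order in $\varphi$ and $\Omega$. The last term of \eqref{fg} changes by $O(x^{L+k})$, and $\Delta p_{-m}=0$ for $m<k$.
\end{proof}

For $r\geqslant2$ put $a_r=rM/L$ and $b_r=rM'/L$. Call $r$ \emph{resonant} if $a_r\in\mathbb Z$. Let $R_r=u^{-r}(1+u)^{a_r}(1-u)^{b_r}$ be the value of $v^{-r}$ at $x=0$. At $x=0$, a term $v^{-r}$ of $\Omega$ contributes
\[
\psi_r=(R_r)_-(u+1)-(R_r)_-(u-1),\qquad \rho_r=\tfrac ML\psi_r-(R_r)_+-(R_r)_-(u+1)
\]
to $\varphi$ and to the last two terms of \eqref{v2}, respectively.

\begin{lemma}\label{coef}
If $r$ is not resonant, then $\psi_r(0)\ne0$ and
\[
\beta_r:=\frac{\psi_r'(0)}{\psi_r(0)}=\frac12\Big(\frac{a_r}{b_r-1}-\frac{b_r}{a_r-1}\Big),\qquad
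\gamma_r:=\frac{\rho_r'(0)}{\psi_r(0)}=\frac{a_rb_r}{2r}\Big(\frac4{r+1}-\frac1{a_r-1}-\frac1{b_r-1}\Big)\ne0 .
\]
If $r>2$ is resonant, then $\rho_r$ is not constant modulo $u^r$.
\end{lemma}

\begin{proof}
We drop the subscript $r$. For $i+j\in\mathbb Z_{\geqslant0}$, the coefficient of $y^{-1}$ in the expansion of $(y+1)^i(y-1)^j$ at infinity is $\Gamma(i,j)=2^{i+j+1}\binom i{i+j+1}$. Suppose $a\notin\mathbb Z$. Then $\Gamma:=\Gamma(a-1,b-1)\ne0$. Substituting $y=1/u$ in $R_-(w)=\operatorname{Res}_0R(u)\,du/(w-u)$ gives $\psi(0)=2\Gamma$ and
\[
R_-'(1)=-\Gamma(a,b-2)=\frac{a\Gamma}{b-1},\qquad R_-'(-1)=-\Gamma(a-2,b)=\frac{b\Gamma}{a-1}.
\]
In the same way $R_+'(0)=\Gamma(a,b)=-4ab\Gamma/(r(r+1))$. The two formulas follow.

The equality $\gamma=0$ would mean $4(a-1)(b-1)=(r-2)(r+1)$. The left side is nonzero and at most $(r-2)^2$, so this is impossible.

If $r$ is resonant, then $R_+$ is constant and
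\[
-r\rho\doteq aR(u-1)+bR(u+1)=a\frac{u^a(2-u)^b}{(u-1)^r}+b\frac{(-u)^b(2+u)^a}{(1+u)^r}.
\]
The coefficient of $u^a$ is nonzero unless $a=b$ is odd. In that case the coefficient of $u^{a+1}$ is nonzero, and $a+1<r$.
\end{proof}

\begin{lemma}\label{res}
If $A\neq B$ have the same energy, then their index $k$ is resonant.
\end{lemma}

\begin{proof}
By \eqref{E}, $k\geqslant2$. Suppose $k$ is not resonant, and take the coefficient of $u$ in \eqref{v2}. If $p_1\ne0$, its $x^{k-1}$ term is a nonzero multiple of $\psi_k(0)$. If $p_1=0$, its $x^k$ term is a nonzero multiple of $\rho_k'(0)$. In both cases $\Delta E\ne0$ by Lemma \ref{coef}.
\end{proof}

\section{Pairs with resonant index}

\begin{proposition}\label{loc}
Let $A\ne B$ have the same energy and index $k$.
\begin{enumerate}
\item[(a)] If $M<M'$, then $\Delta I_m\ne0$ for some $m<k$.
\item[(b)] Let $M=M'$, $p_1\ne0$ and $k\geqslant4$. Then $\Delta I_m\neq0$ for some $m<k$. Moreover, $\varphi$ has order at least $3k/2$, and if $k=4$ then $p_2=0$.
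\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=a_k$, $b=b_k$ and $s=k/L$. By Lemma \ref{res}, $a\leqslant b$ are positive integers, and in both cases $b\geqslant2$. The series
\[
\ff=v^ae^{s\Lambda},\qquad \fg=v^be^{-s\Lambda},\qquad h=-s\sum_{m\geqslant1}p_{-m}x^{-m}v^{m-1}
\]
are homogeneous in $(x,v)$, and $\ff\fg=v^k$. In this proof a prime on a function denotes $\partial_v$.

\emph{Step 1: the terms of $\Omega$.} Let $r$ be resonant. By \eqref{fg}, modulo $x^L$,
\[
v^{-r}=R_r\exp\Big(\frac rL\big(\Lambda_-(u+1)-\Lambda_-(u-1)\big)\Big).
\]
Its coefficients in $x$ are rational functions with poles only at $0$ and $\pm1$, and its value at infinity is $e=\pm1$. The expansions of $v^{-r}(u-1)$ and $v^{-r}(u+1)$ at $u=0$ are $\ff^{r/k}$ and $\fg^{r/k}$ times units of $\cO$. They have order at least $a_r$, so their polar parts are divisible by $x^{a_r+1}$. Partial fractions therefore give
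\[
(v^{-r})_+\equiv e,\qquad (v^{-r})_-(u\pm1)\equiv\big(v^{-r}(u\pm1)\big)_+-e\pmod{x^{a_r+1}\cO}.
\]
The constant $e$ cancels in $\varphi$ and plays no role in \eqref{v2}. For $r=k$ the two units are
\begin{align*}
(u/v)^ae^{-s\Lambda_+-s\Lambda_-(u-2)}(u-1)^{-k}(2-u)^b&=(-1)^k2^b(1+dv+d_0x+\cdots),\\
(-u/v)^be^{s\Lambda_++s\Lambda_-(u+2)}(1+u)^{-k}(2+u)^a&=(-1)^b2^a(1+\tilde dv+\tilde d_0x+\cdots).
\end{align*}
Since $v|_{x=0}=u+\frac{b-a}ku^2+\cdots$, we find $d=b/2+2a^2/k$. If $a=b$, then $\Lambda_+$ has order at least $2$, and so $\tilde d=-d$ and $\tilde d_0=d_0$.

Divide $\varphi$, $F$, $\Omega$ and \eqref{v2} by $(-1)^k2^b\Delta p_k\,x^k(1+d_0x)/k$, keeping the same notation. We will need only degrees at most $a+1$. The errors in Lemma \ref{var} now have order at least $k\geqslant a+2$, and resonant $r>k$ contribute in order at least $r-k+a_r\geqslant a+2$. Two other contributions remain.
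\begin{itemize}
\item A non-resonant $r$ contributes to $\varphi$ a multiple of $x^{r-k}(\psi_r+O(x))$.
\item If $\varphi$ has order at least $n$, then the term $(\varphi\,v\partial_v\Lambda)_-$ of \eqref{v1} is divisible by $x^{n+1}$.
\end{itemize}

In case (a) assume from now on that $\Delta I_m=0$ for all $m<k$.

\emph{Step 2: $\varphi$ has order at least $a$.} Let $k+j$ be the least non-resonant $r$ with $\Delta p_r\ne0$, with $j=\infty$ if there is none. Suppose $j<a$. Then $\varphi$ begins with a nonzero multiple of $x^j$. In degree $j$, only the first term on the right of \eqref{v2} depends on $u$.

In case (b), $\Delta I_1=0$ then gives $p_1=0$, which is false. In case (a) we get $p_1=\dots=p_{k-1}=0$. Then that first term vanishes modulo $u^k$, and setting $x=0$ shows that $\rho_k$ is constant modulo $u^k$. This contradicts Lemma \ref{coef}.

So $j\geqslant a$, and $\varphi$ has order at least $a$. Before the division its order was at least $k+a$, which proves the bound in (b).

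\emph{Step 3: two congruences.} Let $\eta$ and $\theta$ be the polynomial parts in $v$ of $\ff$ and $\varepsilon\fg$, where $\varepsilon=(-1)^{a+1}2^{a-b}$. Then
\begin{equation}\label{et}
\eta\theta=\varepsilon v^k+(\text{terms of degree less than $b$ in }v).
\end{equation}
For a series of order at least $a$, the nonnegative parts in $u$ and in $v$ agree in degrees at most $a+1$, apart from a multiple of $x^{a+1}$. So in these degrees Step 1 gives
\[
\varphi=(1+dv)\eta+(1+\tilde dv)\theta+cx^a(1+\beta v)+c_1x^{a+1},\qquad c,c_1\in\CC .
\]
Here $\beta=\beta_{k+a}$, and we also write $\gamma=\gamma_{k+a}$. If $k+a$ is resonant, then $c=0$ and we put $\beta=\gamma=0$.

Multiply \eqref{v2} by $k$. We have $s(M+v\partial_v\Lambda)=v\ff'/\ff=k-v\fg'/\fg$. This series has no positive powers of $v$, so $(Z_+\,v\ff'/\ff)_+=(Z\,v\ff'/\ff)_+$ for every $Z$, with parts taken in $v$. Hence in degrees at most $a+1$ the right side of \eqref{v2} becomes $\doteq v(Y-\varphi h)$, where
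\[
Y=(1+dv)\eta'-(1+\tilde dv)\theta'+k\gamma cx^a .
\]
Separate the two degrees and put $x=1$. If $\Delta I_m=0$ for all $m<k$, we obtain
\begin{equation}\label{two}
Y_0\equiv\varphi_0h,\qquad Y_1\equiv\varphi_1h\pmod{v^{k-1}},
\end{equation}
with the entries below. There $\theta_*=\theta$ if $b=a+1$, and $\theta_*=0$ if $b>a+1$.
\[
\begin{array}{c|cccc}
&\varphi_0&Y_0&\varphi_1&Y_1\\\hline
a<b&\eta+c&\eta'&dv\eta+\theta_*+c\beta v+c_1&dv\eta'-\theta_*'+k\gamma c\\
a=b&\eta+\theta+c&\eta'-\theta'&dv(\eta-\theta)+c_1&dv(\eta'+\theta')+k\gamma c
\end{array}
\]
The equality $Y_0(0)=\varphi_0(0)h(0)$ uses only $\Delta I_1=0$. For $a=b=2$ we have $c=0$, and it reads $0=s^2p_2p_{-1}$. This proves the last claim of (b).

It remains to show that \eqref{two} is impossible.

\emph{Step 4: $c=0$.} Suppose $c\ne0$, so that $r=k+a$ is not resonant. By \eqref{two}, $\varphi_0Y_1-\varphi_1Y_0$ is divisible by $v^{k-1}$. As $a\leqslant k-2$, its coefficient of $v^a$ vanishes. Put $K=a(d-\beta)+k\gamma$. By \eqref{et}, that coefficient is
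\[
cK\quad(b>a+1),\qquad c(K-\varepsilon b)\quad(b=a+1),\qquad 2cK\quad(b=a).
\]
In the last case we used that $r=3a$ is odd, so $\varepsilon=1$. Lemma \ref{coef} and $b_r\geqslant r/2$ give
\[
\frac Ka=d+\frac{2b_r}{r+1}-\frac r{2(b_r-1)}\geqslant d+\frac r{r+1}-\frac r{r-2}.
\]
For $(a,b)=(1,2)$ the exact value is $23/15$. Otherwise $r\geqslant5$ and $d\geqslant2$, so $K/a\geqslant7/6$. Thus $K>a$. When $b=a+1$ we have $|\varepsilon|b\leqslant a$. So the coefficient of $v^a$ is nonzero, a contradiction.

\emph{Step 5: positivity.} We claim that $\eta'\equiv\eta h\pmod{v^a}$. For $a<b$ this follows from the first congruence of \eqref{two}. For $a=b$, the second congruence at $v=0$ gives $c_1=0$, because $h(0)\ne0$. Divide that congruence by $dv$ and add the first. This gives the claim modulo $v^{k-2}$, and $k-2\geqslant a$.

For $m\geqslant0$, the coefficient of $v^m$ in $v\eta'-v\eta h$ is the same as in
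\[
\eta\,(v\ff'/\ff-vh)=s\,\eta\sum_{r\in\mathbb Z}p_rv^{-r}.
\]
So it equals $s\sum_{\zeta\in A}\eta(\zeta)\zeta^{-m}$, and these sums vanish for $0\leqslant m\leqslant a$. Hence $\sum_{\zeta\in A}|\eta(\zeta)|^2=0$. But $\eta$ is monic of degree $a<M$, so it cannot vanish on $A$.
\end{proof}

\section{Flat levels}

In this section $M=M'\geqslant2$, so resonant means even. The involution $J$ sends $A$ to $-(\mu_L\setminus A)$, and so $p_r$ to $(-1)^{r+1}p_r$ for $0<r<L$.

Put $U=u^{-2}-1$ and $\lambda=\Lambda/M$, and define $\ell$ by $v^{-2}=Ue^\ell$. Then $\log\Phi(0)=M\ell(0)$. Modulo $x^L$, formulas \eqref{fg} and \eqref{I} become
\begin{equation}\label{rec}
\ell=\lambda_-(u+1)-\lambda_-(u-1),\qquad
\frac GM=\frac12\log\frac{1-u}{1+u}-\frac{\lambda_-(u+1)+\lambda_-(u-1)}2-\lambda_+ .
\end{equation}
Regard \eqref{rec} as a recursion with free variables $p_r$. It determines $\ell$ and $G$ as power series in the $p_rx^r$. The substitution $p_r\mapsto(-1)^{r+1}p_r$ acts by
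\begin{equation}\label{par}
\lambda(u)\mapsto-\lambda(-u),\qquad\ell(u)\mapsto\ell(-u),\qquad G(u)\mapsto-G(-u),
\end{equation}
since these maps preserve the recursion.

We need a few coefficients when all odd $p_r$ vanish. Then $\lambda=\sum_jy_jU^je^{j\ell}$ with $y_j=-p_{2j}x^{2j}/(2jM)$. If only $y_1$ is present, put $\tau=y_1e^{\ell(0)}$. Then $\lambda_-=\tau(u^{-2}+\ell'(0)u^{-1})$, and \eqref{rec} gives exactly
\begin{equation}\label{one}
\ell=-\frac{4\tau u}{(1-u^2)^2}-\frac{8\tau^2}{1-u^2},\qquad \frac{G'(0)}M=-1-\frac{64}3\tau^4 .
\end{equation}
In general, let a subscript such as $(112)$ denote the coefficient of $y_1^2y_2$. We have $\ell_{(j)}=U(u+1)^j-U(u-1)^j=O(u^j)$, and in particular
\[
\ell_{(2)}=-24u^3-88u^5+\cdots,\qquad\ell_{(3)}=-16u^3+\cdots.
\]
Therefore
\begin{align*}
\lambda_{(12)}&=U\ell_{(2)}+2U^2\ell_{(1)}=-8u^{-3}-24u-64u^3+\cdots,\\
\lambda_{(13)}&=U\ell_{(3)}+3U^3\ell_{(1)}=-12u^{-5}+12u^{-3}-16u+\cdots,\\
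\lambda_{(112)}&=U(\ell_{(12)}+\ell_{(1)}\ell_{(2)})+2U^2(\ell_{(11)}+\ell_{(1)}^2)=-16u^{-4}+32u^{-2}+O(1).
\end{align*}
From these, $\ell_{(12)}(0)=-16$, $\ell_{(112)}'(0)=0$, $G_{(12)}=-16Mu^3+\cdots$ and $G_{(13)}=-8Mu+\cdots$. With \eqref{par} and \eqref{one}, the coefficients of $v^2=u^2e^{-\ell}/(1-u^2)$ satisfy
\[
[u^3]v^2=4y_1+64y_1^2y_2+O(x^{10}),\qquad [u^4]v^2-[u^2]v^2=16y_1^2+O(x^6).
\]
Put $\omega=|p_2|^2/M^2$, so that $-p_{-2}y_1/(2x^2)=M\omega/4$. Substituting in \eqref{I}, we get
\begin{align}
I_3/M&=\omega-\tfrac13-16(1-\omega)y_1y_2+O(x^8),\label{I3}\\
(I_4-I_2)/M&=(4\omega-2)y_1+O(x^4)&&\text{if }p_4=0,\label{I4}\\
E/M&=-1-\tfrac{64}3y_1^4-8y_1y_3+O(x^{10})&&\text{if }p_4=0.\label{I1}
\end{align}
These formulas use \eqref{rec} up to $x^8$, so they hold for $A=-A$ and $L\geqslant12$. For $L=8$, the constant term of \eqref{I3} is still valid. So is \eqref{I1}, because the omitted term of \eqref{fg} changes the $x^8$ coefficient of $G$ only by a constant plus $O(u^4)$.

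Call a solution \emph{flat} if $E=-M$ identically.

\begin{proposition}\label{flat}
For $L=4$ there are at most two flat solutions, and if there are two, then $J$ exchanges them. For $L=8$ there are exactly four. For other $L$ there are none.
\end{proposition}

\begin{proof}
Let $S$ be a Galois orbit of flat solutions, and let $A$ be the label of an end. Replacing $x$ by $-x$ shows that $-A$ is flat too. If $A\neq-A$, the pair would have odd index, contrary to Lemma \ref{res}. So $A=-A$ and $M$ is even. For $L=4$ only $\{\pm1\}$ and $\{\pm i\}$ remain, and $J$ exchanges them. Let $L\geqslant8$.

Let $k\leqslant M$ be the least positive integer such that $p_k\ne0$ at some end. By \eqref{I}, the $I_m$ with $m<k$ are bounded at all ends, so they are constant. At an end with $p_k\ne0$, the $x^k$ coefficient of $\sum_{m<k}I_mu^m$ is $\doteq-p_k\rho_k/k$ modulo $u^k$. Lemma \ref{coef} forces $k=2$.

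By \eqref{I3}, $I_3$ is bounded at all ends, so it takes a single constant value on $S$. Hence $\omega$ is the same at all ends, and it is nonzero. Also $\omega<1$, since $M>2$.

Let $L\geqslant12$. Then \eqref{I3} gives $p_4=0$ at all ends. By \eqref{I4} and Lemma \ref{liou}, $I_4=I_2$, and so $|p_2|^2=M^2/2$. Galois conjugation of cyclotomic numbers gives $|p_{2j}|^2=M^2/2$ for all $j\in(\mathbb Z/M)^\times$. On the other hand, $\sum_{r=1}^{L-1}|p_r|^2=M^2$ by Parseval's identity. So $(\mathbb Z/M)^\times$ has at most two elements, and $M=6$. Then the algebraic integer $p_2/2$ has squared modulus $9/2$, which is impossible.

Let $L=8$ and $\xi=e^{\pi i/4}$. The subsets with $A=-A$ and $p_2\ne0$ are the four rotations of $\{\pm1,\pm\xi\}$. It remains to show that there are four flat solutions. For $\{\pm1,\pm\xi\}$ we have $p_2=2+2i$, $p_4=0$ and $p_6=2-2i$. So $p_2^3+8p_6=0$, and \eqref{I1} gives $E+4=O(x^{10})$ for all four rotations.

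Put $T=f(0)/f(1)$. By \eqref{t0}, \eqref{pl} and \eqref{wr}, $T^8=\kappa^4$. Also $T=x^4\prod_A\zeta+O(x^5)$. Fix a square root $z$ of $\kappa$. The solutions with $T=z$ correspond to the subsets with $\prod_A\zeta$ equal to one of $\pm i$. There are ten such subsets, and two of them are among our rotations.

The elementary symmetric functions $e_9$ and $e_{10}$ of the ten values of $E+4$ are Laurent polynomials in $z$. Each of their terms has a factor $O(x^{10})$ and at most eight factors $O(x^{-1})$. So they vanish at $z=0$. Inversion sends $T$ to $T^{-1}$, so they also vanish at $z=\infty$. Hence $e_9=e_{10}=0$, and two of the ten solutions are flat. The two choices of $z$ give four.
\end{proof}

\section{Simple spectrum for $Y(\gl_2)$}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{E}, the energy determines $|p_1|$ and then $MM'$. So it determines the weight up to $J$, and we may compare two solutions of the same weight, with $1\leqslant M\leqslant M'$.

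\emph{The case $M<M'$.} Suppose that the set $S$ of pairs of different solutions with equal energy is nonempty. Let $k$ be the least index over all ends of $S$. For $m<k$, Lemma \ref{var} shows that $\Delta I_m\to0$ at every end. So $\Delta I_m=0$ by Lemma \ref{liou}. At an end of index $k$ this contradicts Proposition \ref{loc}(a).

\emph{The case $M=M'$.} For $M=1$, formula \eqref{E} separates the two solutions. Let $M\geqslant2$. Proposition \ref{flat} accounts for the flat solutions, including the exception at $L=8$. So we consider only solutions that are not flat.

By \eqref{par}, up to $x^4$ the series $\ell(0)$ and $G'(0)$ involve only powers of $p_1$ and the monomials $p_3$, $p_1p_3$, $p_2^2$. For $L=4$ there is also an $x^4$ term independent of $A$. In particular,
\begin{equation}\label{small}
E+M=O(x^3)\quad\text{if }p_1=0 .
\end{equation}

First we show that equal energies imply $\Delta(I_2^2)=0$. By Lemma \ref{liou}, it suffices to prove that $D=(E+M)^2\Delta(I_2^2)$ tends to $0$ at every end. If $p_1=0$, then $D=O(x^2)$ by \eqref{small}.

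Let $p_1\ne0$. The coefficients of $p_3$ and $p_2^2$ in $\ell(0)$ are nonzero, by Lemma \ref{coef} and \eqref{one}. So the $x^2$ term of \eqref{E} gives $\Delta p_3=0$, and the $x^3$ term then gives $\Delta(p_2^2)=0$. In the two cases below we give equal subsets the index $\infty$.
\begin{itemize}
\item If $p_2=0$, then both $(A,B)$ and $(A,JB)$ have index at least $4$. So $I_2(A)\pm I_2(B)=O(x^2)$ for both signs, and $D=O(x^2)$.
\item If $p_2\ne0$, replace $B$ by $JB$ if necessary so that $\Delta p_2=0$. This does not change $D$. By Proposition \ref{loc}(b), the index is at least $6$ and $\varphi$ has order at least $9$. Then \eqref{v2} gives $\Delta I_2=O(x^6)$, and $D=O(x^2)$.
\end{itemize}

Thus $\Delta(I_2^2)=0$. Since $J$ changes the sign of $I_2$, it remains to show that $E$ and $I_2$ together determine a solution that is not flat.

Let $S$ be the set of pairs for which this fails, and suppose it is nonempty. Let $k$ be the least index over its ends. Then $k$ is even, and $k\geqslant4$ because $\Delta I_2=0$. As before, $\Delta I_m=0$ for all $m<k$. Consider
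\[
D=(E+M)^{k/2}\Delta I_k .
\]
At an end with $p_1=0$, \eqref{small} gives $D=O(x^{k/2})$.

At an end with $p_1\ne0$, Proposition \ref{loc}(b) shows that the index $k_1$ is greater than $k$, and that $\varphi$ has order at least $3k_1/2$. By \eqref{v2},
\[
\Delta I_k=O(x^{3k_1/2-k})+O(x^{k_1})=o(x^{k/2}).
\]
So $D\to0$ there as well. Lemma \ref{liou} gives $D=0$, and hence $\Delta I_k=0$. But $\Delta I_k$ has a pole at an end of index $k$, by \eqref{I}. This contradiction completes the proof.
\end{proof}

\section{Simple spectrum for $Y(\gl_N)$ and the covering}

Let $N\geqslant3$, let all $m_a$ be positive, and put $M=L-m_1\geqslant2$. Suppose that $H$ has simple spectrum for the weight $(m_2,\dots,m_N)$ on the chain of length $M$. Let $\nu$ be a solution for that weight, with energy $E_\nu$. It is a reduced point, so the map $\mathbf f'\mapsto g=W_{\mathbf f'}$ is invertible near $\nu$. Define $x$ by $x^L=-\kappa_1t_\nu(0)$.

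\begin{lemma}\label{nest}
Near $\kappa_1=0$, the solutions of weight $\mathbf m$ are reduced points. They are labelled by the pairs $(\nu,A)$ with $A\subset\mu_L$ and $|A|=M$. Two solutions with equal energy have the same $\nu$.

If two solutions have the same $\nu$ and their subsets have index $k$, then $\Delta f_a=O(x^k)$ for all $a$. Moreover, the $k$-th power sums of the roots of $g$ differ by $\Delta p_k\,x^k+O(x^{k+1})$.
\end{lemma}

\begin{proof}
By \eqref{pl}, a root $\vartheta$ of $g$ should satisfy
\begin{equation}\label{bae}
\Big(\frac\vartheta{\vartheta+1}\Big)^L=x^L\frac{t_{\mathbf f'}(\vartheta)}{t_\nu(0)g(\vartheta+1)} .
\end{equation}
Regard $\mathbf f'$ as a function of $g$ near $g=u^M$. The small roots of \eqref{bae} are $\vartheta_\zeta=Z(x\zeta;g)$, $\zeta\in\mu_L$. Here $Z$ is a power series with $Z(0;g)=0$ and $Z(w;u^M)=w+O(w^2)$. The equation $g=\prod_A(u-Z(x\zeta;g))$ has a unique solution in power series in $x$.

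At $\kappa_1=0$ we have $W_{\mathbf f}=f_1g$. So there is a unique monic $f_1$ such that $Q=W_{\mathbf f}-u^L$ has degree less than $M$, and it is a power series in $\kappa_1$ and the coefficients of $g-u^M$. By \eqref{pl} and \eqref{bae}, $g$ divides
\[
Q(u)g(u+1)+\kappa_1Q(u+1)t_{\mathbf f'}(u).
\]
Since $g(u+1)$ is invertible modulo $g$ at $x=0$, this forces $Q=0$. We have found $\dim V_{\mathbf m}$ distinct solutions. So they are all the solutions, and they are reduced.

We have $g=(u-xp_1/M)^M+O(x^2)$. So up to $O(x^2)$, $\mathbf f'$ is the translate of $\nu$ by $xp_1/M$. For $z_\zeta=\vartheta_\zeta/(\vartheta_\zeta+1)$, equations \eqref{bae} and \eqref{t0} give
\[
z_\zeta=x\zeta\Big(1-\frac{2M+E_\nu}L\,x\Big(\zeta-\frac{p_1}M\Big)+O(x^2)\Big).
\]
By \eqref{Ig},
\[
E=\sum_{\zeta\in A}(z_\zeta+z_\zeta^{-1}-2)=\frac{p_{-1}}x-2M+\frac{2M+E_\nu}L\Big(M-\frac{|p_1|^2}M\Big)+O(x).
\]
By \eqref{t0}, the parameters $x$ for different $\nu$ differ by roots of unity. So $E$ determines $|p_1|$. As $|p_1|<M$, it then determines $E_\nu$, and hence $\nu$.

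The $r$-th power sum of the roots of $g$ has the form $\sum_{i\geqslant r}c_{ri}(g)p_ix^i$, with $c_{rr}(u^M)=1$. Therefore $\Delta g=O(x^j)$ implies $\Delta g=O(x^{\min(k,j+1)})$. So $\Delta g=O(x^k)$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Zero entries of $\mathbf m$ can be discarded. We use induction on $N$. The case $N=1$ is trivial, and $N=2$ was proved in Section 6.

Let $N\geqslant3$. There are two entries of $\mathbf m$ such that deleting either one leaves a non-rectangular weight. Indeed, if deleting some entry leaves a rectangular weight, then up to order $\mathbf m=(n',n,\dots,n)$ with $n'\ne n$, and we take two entries equal to $n$. Renumber so that the chosen entries are $m_1$ and $m_N$.

Fix generic $\kappa_2,\dots,\kappa_{N-1}$, and put $q=\kappa_1$ and $q'=\kappa_N^{-1}$. Lemma \ref{nest} applies at $q=0$. After inversion it also applies at $q'=0$.

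Let $R$ be the local ring of $\CC[q,q']$ at the origin. The equations $W_{\mathbf f}=u^L$ have coefficients in $R$. Give degree $i$ to the coefficient of $u^{m_a-i}$ in $f_a$. The parts of top degree of the equations then say that $f_1\cdots f_N=u^L$, which forces all these coefficients to vanish. Hence the coefficients of the $f_a$, and those of $g$, are integral over $R$.

Suppose that the set $S$ of pairs of different solutions with equal energy is nonempty. By Lemma \ref{nest}, every pair has an index at $q=0$ and an index at $q'=0$. Let $k$ be the least of all these numbers. By inversion and renumbering we may assume that it is attained at $q=0$. Let $D$ be the difference of the $k$-th power sums of the roots of $g$.

For every pair in $S$, the element $D$ is integral over $R$. By Lemma \ref{nest} it is $O(q^{k/L})$ at $q=0$ and $O(q'^{\,k/L})$ at $q'=0$. So the $i$-th elementary symmetric function of the values of $D^L$ lies in $(qq')^{ki}R$. It follows that $D^L/(qq')^k$ is integral over $R$.

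Take a pair with index $k$ at $q=0$. By Lemma \ref{nest}, the value of $D^L/(qq')^k$ at $q=0$ is
\[
(\Delta p_k)^L\big(-t_\nu(0)/q'\big)^k .
\]
By integrality it must stay bounded as $q'\to0$. But by \eqref{t0}, $t_\nu(0)$ is a nonzero constant times $q'^{\,m_N/M}$, and $m_N<M$ because $N\geqslant3$. So it is unbounded.

Hence $S$ is empty, and $H(C)$ has simple spectrum. The commutant of an operator with simple spectrum consists of the polynomials in that operator, which gives the last assertion.
\end{proof}

\begin{corol}\label{cov}
Let $\mathbf m$ be non-rectangular. Over a dense Zariski open set of diagonal twists, the covering formed by the eigenlines of $B(C)$ in $V_{\mathbf m}$ is isomorphic to the hypersurface $\det\big(E-H(C)|_{V_{\mathbf m}}\big)=0$. Its monodromy group is the Galois group of this polynomial over $\CC(\kappa_1,\dots,\kappa_N)$.
\end{corol}

\begin{proof}
By Theorem \ref{B} the discriminant of this polynomial is nonzero. Away from its zeros, the eigenlines of $B(C)$ are those of $H(C)$.
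\end{proof}

\end{document}
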